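\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sol}{\mathcal{S}}

\title[Elastic media without mode conversion]{Isotropic elastic media without mode conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask which smooth, compactly supported isotropic inhomogeneities in $\R^3$ scatter pressure waves without producing shear waves. We prove that this happens at two distinct frequencies if and only if the density and the shear modulus are constant. No smallness, symmetry or geometric condition is imposed. The number of frequencies is sharp: at any single frequency there are smooth isotropic inclusions, with variable shear modulus, that are invisible to every incident pressure wave.
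\end{abstract}
\maketitle

\section{Introduction}
A time-harmonic displacement $u$ of frequency $\omega>0$ in an isotropic elastic medium filling $\R^3$ satisfies
\begin{equation}\label{eq}
L_\omega u:=Lu+\omega^2\rho u=0,\qquad Lu=\nabla(\lambda\dv u)+\dv\big(\mu(\nabla u+(\nabla u)^T)\big).
\end{equation}
Throughout, the Lam\'e parameters $\lambda,\mu$ and the density $\rho$ are smooth real functions with
\begin{equation}\label{positivity}
\mu>0,\qquad 3\lambda+2\mu>0,\qquad \rho>0,
\end{equation}
and they take constant values $\lambda_0,\mu_0,\rho_0$ outside a compact set. Put $\kappa=\lambda+2\mu$ and $\kappa_0=\lambda_0+2\mu_0$. The exterior wavenumbers of $P$- and $S$-waves are
\[
k_P=\omega\sqrt{\rho_0/\kappa_0},\qquad k_S=\omega\sqrt{\rho_0/\mu_0}.
\]
An incident pressure wave $\theta e^{\mathrm{i}k_P\theta\cdot x}$, $\theta\in\mathbb{S}^2$, generates an outgoing scattered field
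\[
u^s(x)=\frac{e^{\mathrm{i}k_P|x|}}{|x|}u_P^\infty(\hat x,\theta)+\frac{e^{\mathrm{i}k_S|x|}}{|x|}u_S^\infty(\hat x,\theta)+O(|x|^{-2}),\qquad \hat x=\frac{x}{|x|}.
\]
We call the medium \emph{conversion-free at $\omega$} if $u_S^\infty\equiv0$, and \emph{$P$-invisible at $\omega$} if also $u_P^\infty\equiv0$. The problem is to find the conversion-free media, that is, the inhomogeneities that converted waves cannot detect.\\

Exact separation of $P$- and $S$-waves in an inhomogeneous medium is a classical topic. Hook \cite{Hook} used weighted potentials to find media depending on one Cartesian coordinate in which \eqref{eq} separates, and Singh and Ben-Menahem \cite{SB} did so for radial media. Both works prescribe the symmetry of the medium and the form of the potentials. For impenetrable obstacles, Liu and Xiao \cite{LX} gave conditions on the boundary under which the two modes decouple. In the Born approximation, a perturbation of $\lambda$ alone produces no converted wave \cite{WA}. High-frequency expansions give no information on our question, because every smooth isotropic medium decouples to infinite order in the microlocal sense; see \cite{SUV}, and \cite{BDSU} for media of limited smoothness. To our knowledge, the question has remained open for general inhomogeneous media.

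A related inverse problem asks whether one type of wave is enough to identify a scatterer. For obstacles, results of this kind are proved in \cite{GS,HKS}. For media with full data, static uniqueness of the Lam\'e parameters was proved for nearly constant $\mu$ in \cite{NU,ER}, and recently without this restriction in \cite{OAI}. See \cite{DDDZ} for all three parameters at a fixed positive frequency. These results compare two media whose complete boundary data agree. In our problem only one block of the scattering matrix is known, and there is no second medium to compare with.\\

Our main theorem settles the question as soon as two frequencies are available.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item The medium is conversion-free at two distinct frequencies.
\item $\mu\equiv\mu_0$ and $\rho\equiv\rho_0$.
\item The medium is conversion-free at every frequency.
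\end{enumerate}
\end{theorem}

One frequency does not suffice, even if the whole scattered field is required to vanish.

\begin{theorem}\label{example}
Fix $\omega>0$, constants $\lambda_0,\mu_0,\rho_0$ satisfying \eqref{positivity}, and a real radial function $f\in C_c^\infty(\R^3)$. For small $\varepsilon$ there are radial media $(\lambda_\varepsilon,\mu_\varepsilon,\rho_\varepsilon)$ that are $P$-invisible at $\omega$ and satisfy
\[
\mu_\varepsilon=\mu_0+\varepsilon f+O(\varepsilon^2).
\]
They are smooth in $(x,\varepsilon)$. They equal $(\lambda_0,\mu_0,\rho_0)$ when $\varepsilon=0$, and also outside the smallest closed ball containing the support of $f$.
\end{theorem}

Thus the complete far fields of all incident pressure waves at a fixed frequency do not determine a smooth isotropic medium, not even near a homogeneous one. To rule out invisibility at two frequencies we use the following acoustic result.

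\begin{proposition}\label{acoustic}{\textnormal{(\cite{Nachman,Novikov})}}
Let $k>0$. A smooth positive function $n$ on $\R^3$ that equals $1$ outside a compact set is uniquely determined by the far-field pattern of $\Delta+k^2n$ for all incident and observation directions.
\end{proposition}

\begin{corollary}\label{cor}
A medium that is $P$-invisible at two distinct frequencies is homogeneous.
\end{corollary}

\begin{remark}
Since $u_S^\infty$ is real analytic in $(\hat x,\theta)$, it is enough in Theorem \ref{main} that it vanish on a nonempty open set of directions at each of the two frequencies.
\end{remark}

\begin{remark}
We do not list all the media that are conversion-free at one frequency. Nor do we claim that pressure waves at two frequencies distinguish any two inhomogeneous media.
\end{remark}

The proof of Theorem \ref{main} shows that a potential of Hook's type is forced on us. When there is no conversion, the exterior projection onto pressure waves extends to solutions inside the inhomogeneity. We prove that the extension is a differential operator. Its range then has a scalar potential, and a certain symmetric tensor $N$ built from the coefficients must be a multiple of the identity. The second frequency gives $N=0$, and unique continuation finishes the argument.

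Several ingredients are borrowed. Adding the divergence and the curl as unknowns is standard in unique continuation for elasticity \cite{AITY}. The convexified Carleman weight is that of \cite{DKSU}. Transport equations along complex null vectors, and holomorphic dependence on these vectors, go back to \cite{Eskin,ER}; see \cite{Rec} for a recent use of the null conic in elasticity. The gluing of Green potentials is in the spirit of \cite{LU}. Lowering the order of an operator modulo an equation is the usual way to study its symmetries \cite{Eastwood}.

Section \ref{projection} constructs the projection and proves that it is local. Section \ref{one} introduces the tensor $N$ and proves Theorem \ref{example}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{two}. The proofs of the four lemmas are collected in the appendix.

\section{The projection onto pressure waves}\label{projection}
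Write $B_r=\{|x|<r\}$. After a dilation, which multiplies all frequencies by the same number, we may assume that the coefficients are constant outside a compact subset of $B_1$. Fields are complex valued, and both the dot product and the pairing $\langle\cdot,\cdot\rangle$ are bilinear. By \emph{unique continuation} we mean Aronszajn's theorem \cite{Aronszajn}: if a smooth vector-valued function $W$ on a connected open subset of $\R^2$ or $\R^3$ satisfies $|\Delta W|\le C(|W|+|\nabla W|)$ locally and vanishes on a nonempty open set, then $W\equiv0$.

We first write \eqref{eq} as a first order system. For a vector field $u$ set
\[
q=\kappa\dv u+2\nabla\mu\cdot u,\qquad z=\mu\curl u,\qquad U[u]=(u,q,z)\in\C^7.
\]
The product rule gives
\begin{equation}\label{Lform}
Lu=\nabla q-\curl z-2(\nabla^2\mu)u-2(\dv u)\nabla\mu.
\end{equation}
Consider the constant coefficient operators
\[
\begin{split}
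D(u,q,z)&=(\dv u,\ \curl u,\ \dv z,\ \nabla q-\curl z),\\
D'(f_1,f_2,f_3,f_4)&=(\nabla f_1-\curl f_2,\ \dv f_4,\ \nabla f_3+\curl f_4).
\end{split}
\]
They satisfy $D'D=\Delta$. With $p=(q-2\nabla\mu\cdot u)/\kappa$, define a matrix $Q(x)$ by
\[
Q(u,q,z)=\big(p,\ z/\mu,\ \nabla\mu\cdot z/\mu,\ 2(\nabla^2\mu)u+2p\nabla\mu-\omega^2\rho u\big).
\]
Then for every smooth $u$,
\begin{equation}\label{system}
(D-Q)U[u]=(0,0,0,L_\omega u),\qquad (\Delta-D'Q)U[u]=D'(0,0,0,L_\omega u).
\end{equation}

In particular, solutions of \eqref{eq} have the unique continuation property. Together with Rellich's lemma and the Fredholm alternative, this gives the standard outgoing solution operator $G$ of $L_\omega$; see \cite{Leis}. For a compactly supported distribution $F$, the field $GF$ is the unique solution of $L_\omega v=F$ satisfying the Kupradze radiation condition. The map $G:H^s_{\mathrm{comp}}\to H^{s+2}_{\mathrm{loc}}$ is continuous for every $s$, and $\langle GF,\phi\rangle=\langle F,G\phi\rangle$ for $\phi\in C_c^\infty$.

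Let $\Sol(B_r)$ be the space of smooth solutions of \eqref{eq} in $B_r$, and abbreviate $\Sol=\Sol(B_6)$. The absence of conversion enters only through the next lemma.

\begin{lemma}\label{split}
Suppose the medium is conversion-free at $\omega$, and let $r>1$. For each $u\in\Sol(B_r)$ there is a unique $\Pi u\in\Sol(B_r)$ with
\begin{equation}\label{outside}
\Pi u=-k_P^{-2}\nabla\dv u\quad\text{in }B_r\setminus\overline{B_1}.
\end{equation}
The map $\Pi$ is linear, commutes with restriction to smaller balls, and satisfies $\Pi^2=\Pi$.
\end{lemma}

We need two estimates with linear weights. The powers of $\tau$ in them are not optimal.

\begin{lemma}\label{carleman}
Let $x_0\in B_2$, $e\in\mathbb{S}^2$ and $E_\tau=\exp(-\tau(x-x_0)\cdot e)$. There are $C$ and $\tau_0\ge1$ such that the following hold for $\tau\ge\tau_0$.
\begin{enumerate}
\item[(i)] $\|E_\tau v\|_{H^2}\le C\tau^{10}\|E_\tau L_\omega v\|_{H^1}$ for all $v\in C_c^\infty(B_4)$.
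\item[(ii)] For each $f\in H^2(B_4)$ there is a solution of $L_\omega v=f$ in $B_4$ with
$\|E_\tau v\|_{H^4(B_3)}\le C\tau^{10}\|E_\tau f\|_{H^2(B_4)}$.
\end{enumerate}
\end{lemma}

We also need to know the jets of solutions. Symbols are formed by replacing $\partial_j$ with $\zeta_j$. A vector $\zeta\in\C^3\setminus\{0\}$ is \emph{null} if $\zeta\cdot\zeta=0$. For such $\zeta$ put
\[
V_\zeta=\ker D(\zeta)=\{(u,q,z):\ u\in\C\zeta,\ \zeta\cdot z=0,\ q\zeta=\zeta\times z\}.
\]
If $\zeta\cdot z=0$, then $\zeta\times z$ is automatically a multiple of $\zeta$. Hence $\dim V_\zeta=3$, and these spaces form a holomorphic vector bundle over the null cone.

\begin{lemma}\label{jets}
\begin{enumerate}
\item[(i)] For every $l\ge1$, the $l$-jets of elements of $\Sol$ form a smooth vector bundle over $B_2$.
\item[(ii)] Let $y\in B_2$, and let $U_*$ be a homogeneous polynomial of degree $k\ge0$ in $x-y$ with $DU_*=0$. Then $U[u]=U_*+O(|x-y|^{k+1})$ for some $u\in\Sol$.
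\item[(iii)] Let $\mathcal{B}$ be a differential operator of order at most $k\ge1$ with smooth coefficients on an open set $O\subset B_2$, and let $b$ be its symbol of order $k$. If $\mathcal{B}U[u]=0$ in $O$ for all $u\in\Sol$, then $b(x,\zeta)$ vanishes on $V_\zeta$ for all $x\in O$ and all null $\zeta$. If $b$ has this vanishing property, then there is an operator $\mathcal{B}'$ of order at most $k-1$, with smooth coefficients, such that $\mathcal{B}U[u]=\mathcal{B}'U[u]$ in $O$ for all $u\in\Sol$.
\end{enumerate}
\end{lemma}

Although $\Pi$ is obtained by solving a scattering problem, it is local.

\begin{proposition}\label{local}
Suppose the medium is conversion-free at $\omega$. Then, on $B_2$, the map $\Pi:\Sol\to\Sol$ is given by a differential operator with smooth coefficients.
\end{proposition}

\begin{proof}
Fix $x_0\in B_2$ and $e\in\mathbb{S}^2$, and let $H=\{(x-x_0)\cdot e\le0\}$. We first show that
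\begin{equation}\label{half}
|\Pi u(x_0)|\le C\|u\|_{C^{30}(H\cap\overline{B_4})},\qquad u\in\Sol(B_5).
\end{equation}
Choose $\phi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. For $v\in\Sol(B_4)$, the field $L_\omega(\phi\Pi v)=[L_\omega,\phi]\Pi v$ is supported where \eqref{outside} holds. Since $E_\tau(x_0)=1$, Lemma \ref{carleman}(i) and the Sobolev inequality give
\begin{equation}\label{weighted}
|\Pi v(x_0)|\le C\tau^{14}\|E_\tau v\|_{H^4(B_3)},\qquad v\in\Sol(B_4).
\end{equation}

Denote by $\|u\|_H$ the norm on the right of \eqref{half}. Extend $u|_{H\cap\overline{B_4}}$ to $\tilde u\in C^{30}(\overline{B_4})$ with norm at most $C\|u\|_H$. Then $f=L_\omega\tilde u$ is of class $C^{28}$ and vanishes on $H\cap B_4$. The distance from a point $x\in B_4\setminus H$ to $H\cap B_4$ is at most $C(x-x_0)\cdot e$. So Taylor's formula yields
\[
\|E_\tau f\|_{H^2(B_4)}\le C\tau^{-26}\|u\|_H.
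\]
Let $v_\tau$ be the solution of $L_\omega v_\tau=f$ given by Lemma \ref{carleman}(ii), and put $u_\tau=\tilde u-v_\tau$. Then $u_\tau\in\Sol(B_4)$ by elliptic regularity, and
\[
\|E_\tau v_\tau\|_{H^4(B_3)}\le C\tau^{-16}\|u\|_H.
\]
The ratio $E_\tau/E_{\tau+1}$ is a smooth function independent of $\tau$. Hence \eqref{weighted} gives
\[
|\Pi u_{\tau_0}(x_0)|\le C\|u\|_H,\qquad |\Pi(u_{\tau+1}-u_\tau)(x_0)|\le C\tau^{-2}\|u\|_H.
\]
Moreover, $\tilde u-u$ is of class $C^{30}$ and vanishes on $H\cap B_4$, so $\|E_\tau(u_\tau-u)\|_{H^4(B_3)}=O(\tau^{-16})$. Thus $\Pi u_\tau(x_0)\to\Pi u(x_0)$ by \eqref{weighted}. Summing over $\tau=\tau_0,\tau_0+1,\dots$ proves \eqref{half}.

Let $H_1,\dots,H_6$ be the six closed coordinate half-spaces with $x_0$ on their boundary, and put $O_i=\R^3\setminus H_i$. Fix a component $j$. By \eqref{half} and the Hahn--Banach theorem, there are distributions $F_i$ of order at most $30$, supported in $H_i\cap\overline{B_4}$, with
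\[
\langle F_i,u\rangle=(\Pi u)_j(x_0),\qquad u\in\Sol(B_5).
\]
Put $v_i=GF_i$. If a test field $\phi$ is supported outside $\overline{B_5}$, then $G\phi\in\Sol(B_5)$, so $\langle v_i,\phi\rangle=\langle F_i,G\phi\rangle$ does not depend on $i$. Thus the $v_i$ agree outside $\overline{B_5}$.

Each $v_i$ solves \eqref{eq} in $O_i$, and every nonempty intersection $O_i\cap O_{i'}$ is convex and unbounded. By unique continuation, the fields $v_i|_{O_i}$ glue to a solution $v$ in $\bigcup_iO_i=\R^3\setminus\{x_0\}$. Any $x\ne x_0$ is the center of a ball of radius $|x-x_0|/2$ contained in some $O_i$. Since $v_i\in H^{-30}_{\mathrm{loc}}$, the rescaled interior elliptic estimate gives $|v(x)|\le C|x-x_0|^{-32}$ near $x_0$.

Therefore $v$ extends to a distribution $\tilde v$ on $\R^3$ such that $F=L_\omega\tilde v$ is supported at $x_0$ and has order at most some $l$ independent of $x_0$. The difference $\tilde v-v_1$ is supported in $\overline{B_5}$. For $u\in\Sol$ we get
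\[
\langle F-F_1,u\rangle=\langle\tilde v-v_1,L_\omega u\rangle=0.
\]
So $\Pi u(x_0)$ is a linear function of the $l$-jet of $u$ at $x_0$.

The jet bundle of Lemma \ref{jets}(i) has local frames consisting of jets of elements of $\Sol$, and $\Pi$ maps these elements to smooth fields. Hence this linear function is smooth in $x_0$. Extending it by zero on the orthogonal complement of the jet bundle gives the required operator.
\end{proof}

\section{One frequency and invisible inclusions}\label{one}
We begin with an identity that will be used for both theorems. Given a smooth vector field $\alpha$, define
\begin{equation}\label{defN}
\begin{split}
\beta&=-\kappa^{-1}(2\nabla\mu+\mu\alpha),\\
N&=2\nabla^2\mu+2\sym\nabla(\mu\alpha)+\mu\,\alpha\otimes\alpha-\kappa\,\beta\otimes\beta-\big(\dv(\mu\alpha)+\mu\,\alpha\cdot\alpha\big)I,
\end{split}
\end{equation}
where $\sym$ denotes the symmetric part. The tensor $N$ is symmetric, and it depends only on $\lambda,\mu$ and $\alpha$.

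\begin{lemma}\label{identity}
For a smooth vector field $u$ put
\[
\Psi=q+\mu\alpha\cdot u=\kappa(\dv u-\beta\cdot u),\qquad w=\curl u-\alpha\times u.
\]
Then
\begin{equation}\label{key}
Lu=\nabla\Psi+\beta\Psi-Nu-\mu\alpha\times w-\curl(\mu w).
\end{equation}
\end{lemma}

The remainder of this section is independent of the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{example}]
Regard smooth radial functions as smooth functions of $s=|x|^2/2\ge0$, and denote $\mathrm{d}/\mathrm{d}s$ by a prime. Let $s_0\ge0$ be the least number such that $f=0$ for $s\ge s_0$. Set
\[
\sigma=1-\varepsilon\frac{\kappa_0-\mu_0}{2\kappa_0\mu_0}f,\qquad \ell=\frac{\sigma'}{\sigma},\qquad \kappa_*=\frac{\omega^2\rho_0}{k_P^2+\Delta\sigma/\sigma}.
\]
We look for three functions $a,\mu,h$ of $s$. With the abbreviations
\[
\kappa=\frac{\kappa_*}{a^2},\qquad \alpha_1=\frac{2(\kappa\ell-h)}{\kappa-\mu},\qquad \beta_1=\frac{2(\mu\ell-h)}{\kappa-\mu},
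\]
we impose the ordinary differential equations
\begin{equation}\label{ode}
a'=\tfrac12a(\alpha_1+\beta_1),\qquad \mu'=h-\mu\alpha_1,\qquad h'=\tfrac12(\kappa\beta_1^2-\mu\alpha_1^2),
\end{equation}
with $(a,\mu,h)=(1,\mu_0,0)$ at $s=s_0$.

Since $\kappa_0>\mu_0$, the system is regular near this constant value, up to and including $s=0$. The constant solves it when $\varepsilon=0$, and it solves it on $s\ge s_0$ for every $\varepsilon$. For small $\varepsilon$ we therefore have a solution on $[0,\infty)$ that is smooth in $(s,\varepsilon)$ and constant for $s\ge s_0$. As $\alpha_1,\beta_1=O(\varepsilon)$, we have $h=O(\varepsilon^2)$. Hence $\mu'=\varepsilon f'+O(\varepsilon^2)$, and $\mu=\mu_0+\varepsilon f+O(\varepsilon^2)$.

Put $\lambda=\kappa-2\mu$ and $\alpha=\alpha_1x$. We have
\[
\kappa\beta_1=\mu\alpha_1-2h=-(2\mu'+\mu\alpha_1),\qquad \alpha_1-\beta_1=2\ell.
\]
So the field $\beta$ of \eqref{defN} is $\beta_1x$, and
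\[
\alpha=\nabla\log(a\sigma),\qquad \beta=\nabla\log(a/\sigma).
\]
The last equation of \eqref{ode} gives
\[
N=(2h'+\mu\alpha_1^2-\kappa\beta_1^2)\,x\otimes x+\nu I=\nu I,\qquad \nu=2h-\dv(\mu\alpha)-\mu\,\alpha\cdot\alpha.
\]
Define the density by
\[
\rho=\frac{\rho_0}{a^2}+\frac{\nu}{\omega^2}.
\]
Then $(\lambda,\mu,\rho)=(\lambda_0,\mu_0,\rho_0)$ if $s\ge s_0$ or $\varepsilon=0$, and \eqref{positivity} holds for small $\varepsilon$.

Let $\psi$ be any solution of $(\Delta+k_P^2)\psi=0$ in $\R^3$, and set
\[
u=a\sigma\nabla(\psi/\sigma).
\]
In Lemma \ref{identity} we then have $w=0$ and
\[
\Psi=\frac{\kappa a}{\sigma}\dv(\sigma\nabla\psi-\psi\nabla\sigma)=-\kappa a\Big(k_P^2+\frac{\Delta\sigma}{\sigma}\Big)\psi=-\frac{\omega^2\rho_0}{a}\psi.
\]
Consequently
\[
\nabla\Psi+\beta\Psi=\frac{\sigma}{a}\nabla\Big(\frac{a\Psi}{\sigma}\Big)=-\frac{\omega^2\rho_0}{a^2}u,
\]
and \eqref{key} becomes $Lu=-\omega^2\rho u$. For $s\ge s_0$ we have $u=\nabla\psi$. Taking $\psi=(\mathrm{i}k_P)^{-1}e^{\mathrm{i}k_P\theta\cdot x}$, we see that $u$ is the total field and that the scattered field has compact support. Hence the medium is $P$-invisible.
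\end{proof}

The incident wave is undisturbed outside each such inclusion. Finitely many of them placed in disjoint balls are therefore again $P$-invisible, which gives examples without any symmetry.

\section{Two frequencies and proof of the main theorem}\label{two}
If $\mu\equiv\mu_0$ and $\rho\equiv\rho_0$, then \eqref{Lform} gives $(\Delta+k_S^2)\curl u=0$ in $\R^3$. For an incident pressure wave, $\curl u$ is also outgoing, so it vanishes. Thus (2) implies (3), and clearly (3) implies (1).

From now on the medium is conversion-free at $\omega_1\ne\omega_2$. Until the two frequencies are compared, $\omega$ stands for either of them. We call $u\in\Sol$ a \emph{$P$-solution} if $\Pi u=u$.\\

\noindent\emph{The symbol of the projection.}
By Proposition \ref{local}, there is a $7\times7$ differential operator $\mathcal{C}$ on $B_2$ with
\[
U[\Pi u]=\mathcal{C}U[u],\qquad u\in\Sol.
\]
Let it have order at most $k\ge1$, with symbol $c(x,\zeta)$ of order $k$. Put $A(x,\zeta)=D'(\zeta)Q(x)$. For null $\zeta$ and $(u,q,z)\in V_\zeta$ we compute
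\begin{equation}\label{A}
A(x,\zeta)(u,q,z)=\Big(\big(p-\tfrac{q}{\mu}\big)\zeta,\ \ \zeta\cdot d,\ \ \tfrac{\nabla\mu\cdot z}{\mu}\zeta+\zeta\times d\Big),\qquad d=2(\nabla^2\mu)u+2p\nabla\mu.
\end{equation}
The term $\omega^2\rho u$ has dropped out because $u\in\C\zeta$. Formula \eqref{A} shows that $A$ preserves $V_\zeta$ and that $A|_{V_\zeta}$ does not depend on $\omega$.

By \eqref{system} and $\Pi^2=\Pi$, the operators
\[
(D-Q)\mathcal{C},\qquad [\Delta-D'Q,\mathcal{C}],\qquad \mathcal{C}^2-\mathcal{C}
\]
annihilate $U[u]$ for every $u\in\Sol$. Their orders are at most $k+1$, $k+1$ and $2k$. Lemma \ref{jets}(iii) then shows that $c$ preserves $V_\zeta$ and that
\begin{equation}\label{transport}
2\zeta\cdot\nabla_xc=Ac-cA,\qquad c^2=0\qquad\text{on }V_\zeta.
\end{equation}
Henceforth we regard $c$ as an endomorphism of $V_\zeta$. On each plane parallel to $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, the operator $\zeta\cdot\nabla$ is a Cauchy--Riemann operator. Applying $\bar\zeta\cdot\nabla$ shows that solutions of the first equation in \eqref{transport} have the unique continuation property on these planes.

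In the shell $B_2\setminus\overline{B_1}$, formula \eqref{outside} reads $U[\Pi u]=(-\nabla q/(\omega^2\rho_0),q,0)$. This expression has order one. If $k\ge2$, Lemma \ref{jets}(iii) gives $c=0$ in the shell, and continuation along planes gives $c=0$ in $B_2$. The same lemma then lowers the order of $\mathcal{C}$. So we may take $k=1$. In the shell we then have
\begin{equation}\label{c0}
c(x,\zeta)(u,q,z)=-\frac{q}{\omega^2\rho_0}(\zeta,0,0).
\end{equation}
Since $c^2=0$ and $\dim V_\zeta=3$, the rank of $c$ is at most one everywhere.

Let $c_1,c_2$ be the symbols at the two frequencies. The difference $\omega_1^2c_1-\omega_2^2c_2$ solves the transport equation and vanishes in the shell. Hence
\begin{equation}\label{same}
\omega_1^2c_1=\omega_2^2c_2\quad\text{in }B_2.
\end{equation}

Let $r\in[0,1]$ be the least radius such that, in $\Omega=B_2\setminus\{|x|\le r\}$, we have $\mu=\mu_0$, $\rho=\rho_0$, and $\curl u=0$ for all $P$-solutions at both frequencies. We must show that $r=0$. Suppose that $r>0$, and fix $x_0$ with $|x_0|=r$. We will prove these three properties in a small ball $O$ centered at $x_0$. By compactness of the sphere, this contradicts the choice of $r$. We shrink $O$ finitely many times below.

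In $\Omega$ we have $\nabla\mu=0$, so the map \eqref{A} is a scalar multiple of the map \eqref{c0}. Thus the right side of \eqref{c0} solves the transport equation in $\Omega$. Every nonempty plane section of $\Omega$ is connected and meets the shell. It follows that \eqref{c0} holds in $\Omega$, and by continuity at $x_0$.\\

\noindent\emph{A scalar potential for $P$-solutions.}
By continuity and homogeneity, the first component of $c(x,\zeta)$ is a nonzero map for all $x\in O$ and all null $\zeta$. The range of $c$ is then a line spanned by a unique vector $(\zeta,Y(x,\zeta))$ with $Y\in\C^4$. The function $Y$ is smooth in $x$, and holomorphic and homogeneous of degree one in $\zeta$.

Parametrize the null cone by $\zeta=(\xi_1^2-\xi_2^2,\mathrm{i}(\xi_1^2+\xi_2^2),2\xi_1\xi_2)$. Then $Y$ becomes a holomorphic function on $\C^2\setminus\{0\}$ that is homogeneous of degree two, hence a quadratic polynomial. So $Y$ is linear in $\zeta$:
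\[
Y(x,\zeta)=\big(g(x)\cdot\zeta,\ Z(x)\zeta\big).
\]
The vector $g$ and the matrix $Z$ are smooth and vanish in $O\cap\Omega$. By \eqref{same}, they are the same for both frequencies.

Put $\Psi[u]=q-g\cdot u$. When evaluated on $\Pi u$, the expressions $q-g\cdot u$ and $z-Zu$ are first order operators in $U[u]$ whose symbols vanish on $V_\zeta$. By Lemma \ref{jets}(iii), there are a smooth row vector $m$ and a smooth $3\times7$ matrix $M$ on $O$ with
\begin{equation}\label{orderzero}
\Psi[\Pi u]=mU[u],\qquad (z-Zu)[\Pi u]=MU[u],\qquad u\in\Sol.
\end{equation}
By Lemma \ref{jets}(ii), the value of $U[u]$ at a point is arbitrary. Since $\curl\Pi u=0$ in $\Omega$, it follows that $M=0$ in $O\cap\Omega$. In this set, \eqref{Lform} also gives
\begin{equation}\label{flat}
\nabla(mU[u])=-\omega^2\rho_0\,\Pi u.
\end{equation}
Comparing symbols in \eqref{flat} with \eqref{c0}, we find $m(u,q,z)=q$ on $V_\zeta$. By continuity, $M(x_0)=0$ and $m(x_0)\ne0$. We may assume $m\ne0$ in $O$.

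For a $P$-solution, the second relation in \eqref{orderzero} reads $z-Zu=M(u,q,z)$. Near $x_0$ it can be solved for $z$, which gives
\begin{equation}\label{relations}
q=g\cdot u+\Psi,\qquad z=Z_1u+\Psi b.
\end{equation}
Here $Z_1$ and $b$ are smooth and $b(x_0)=0$. In particular, $\dv u$ and $\curl u$ are linear functions of $(u,\Psi)$. The remaining part of $\nabla u$ is its trace-free symmetric part, which we denote by $S$.

We claim that
\begin{equation}\label{free}
\text{at each }y\in O,\text{ the triple }(\Psi,u,S)\text{ takes all values on $P$-solutions.}
\end{equation}
Fix a null vector $\zeta$, and choose $U_0\in V_\zeta$ so that the first component of $c(y,\zeta)U_0$ is $\zeta$. Use Lemma \ref{jets}(ii) to choose three elements of $\Sol$ with leading terms
\[
\tfrac12(\zeta\cdot(x-y))^2U_0,\qquad (\zeta\cdot(x-y))U_0,\qquad U_1,
\]
where $U_1$ is a constant with $m(y)U_1\ne0$. Apply $\Pi$ to them. Since $\mathcal{C}$ has order one, \eqref{orderzero} shows that the resulting $P$-solutions satisfy at $y$, respectively,
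\begin{align}
&\Psi=0,\quad u=0,\quad\nabla\Psi=0,\quad S=\zeta\otimes\zeta;\label{test2}\\
&\Psi=0,\quad u=\zeta,\quad\nabla\Psi\in\C\zeta;\label{test1}\\
&\Psi\ne0.\notag
\end{align}
The null vectors span $\C^3$, and their squares span the trace-free symmetric matrices. This proves \eqref{free}.

Now substitute \eqref{relations} into \eqref{eq}, using \eqref{Lform}. The derivatives of $\Psi$ appear in the combination $\nabla\Psi+b\times\nabla\Psi$, which can be inverted near $x_0$. Thus all $P$-solutions satisfy
\[
\nabla\Psi=R(S)+Tu+\Psi\gamma
\]
with smooth linear maps $R,T$ and a smooth vector $\gamma$. By \eqref{test2}, $R=0$. By \eqref{test1}, every null vector is an eigenvector of $T$, so $T=tI$. In $O\cap\Omega$, equations \eqref{flat} and \eqref{free} give $t=-\omega^2\rho_0$ and $\gamma=0$. We may therefore assume that $t\ne0$ in $O$.

Put $\chi=\Psi/t$ and $\alpha=\gamma-\nabla t/t$. Then $\alpha=0$ in $O\cap\Omega$, and every $P$-solution satisfies
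\begin{equation}\label{potential}
u=\nabla\chi-\alpha\chi,\qquad q=g\cdot u+t\chi\qquad\text{in }O.
\end{equation}

\medskip
\noindent\emph{Equations for the coefficients.}
We apply Lemma \ref{identity} with this $\alpha$. By \eqref{potential}, a $P$-solution has
\[
w=-\chi\eta,\quad\text{where }\eta=\curl\alpha,\qquad\text{and}\qquad q+\mu\alpha\cdot u=(g+\mu\alpha)\cdot u+t\chi.
\]
After replacing $\nabla\chi$ with $u+\alpha\chi$, the equation $L_\omega u=0$ becomes a linear relation among $\chi,u,S$. By \eqref{free}, all of its coefficients vanish.

The only term containing $S$ is $S(g+\mu\alpha)$, so $g=-\mu\alpha$ in $O$. What remains of the relation is
\[
\big((t+\omega^2\rho)I-N\big)u-\mu\eta\times u+\chi\big(\nabla t+t(\alpha+\beta)+2\mu\alpha\times\eta+\curl(\mu\eta)\big)=0.
\]
The antisymmetric part of the coefficient of $u$ gives $\eta=0$. Hence
\begin{equation}\label{onefreq}
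\curl\alpha=0,\qquad N=(t+\omega^2\rho)I,\qquad \nabla t=-t(\alpha+\beta)\qquad\text{in }O.
\end{equation}

We now compare the two frequencies. Since $\alpha=-g/\mu$, the fields $\alpha$, $\beta$ and $N$ are the same for both. The functions $t_1/\omega_1^2$ and $t_2/\omega_2^2$ solve the last equation of \eqref{onefreq}, and both equal $-\rho_0$ at $x_0$. So they are the same function $t_*$, and
\[
N=\omega_1^2(t_*+\rho)I=\omega_2^2(t_*+\rho)I.
\]
As $\omega_1\ne\omega_2$, we conclude that
\begin{equation}\label{twofreq}
N=0,\qquad t_*=-\rho\qquad\text{in }O.
\end{equation}

\medskip
\noindent\emph{Unique continuation.}
Apply Lemma \ref{identity} once more, now to a constant vector $e$, for which $Le=0$. The associated quantities are
\[
\Psi_e=(2\nabla\mu+\mu\alpha)\cdot e,\qquad z_e=\mu w=-\mu\alpha\times e.
\]
By \eqref{key}, \eqref{twofreq} and $\curl\alpha=0$, they satisfy
\[
\nabla\Psi_e-\curl z_e=-\beta\Psi_e+\alpha\times z_e,\qquad \dv z_e=\mu^{-1}\nabla\mu\cdot z_e.
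\]
Applying $D'$ shows that $W=(\Psi_e,z_e)$ satisfies $|\Delta W|\le C(|W|+|\nabla W|)$. It vanishes in $O\cap\Omega$, and so it vanishes in $O$.

Since $e$ is arbitrary, $\alpha=0$ and $\nabla\mu=0$ in $O$. Then $\beta=0$, and \eqref{onefreq} and \eqref{twofreq} show that $\rho$ is constant in $O$. Thus $\mu=\mu_0$ and $\rho=\rho_0$ in $O$. By \eqref{potential}, the $P$-solutions at both frequencies are gradients there. This is the required contradiction. Hence $r=0$, and Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, $\mu\equiv\mu_0$ and $\rho\equiv\rho_0$. Let $\psi$ be the total field for $\Delta+k_P^2\kappa_0/\kappa$ with an incident plane wave, at one of the two frequencies. By \eqref{Lform}, $(\mathrm{i}k_P)^{-1}\nabla\psi$ is the total elastic field of the corresponding pressure wave. So the acoustic far-field pattern vanishes. Proposition \ref{acoustic} gives $\kappa\equiv\kappa_0$.
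\end{proof}

\appendix
\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{split}]
Let $L_\omega^0$ and $G_0$ be the operators of the homogeneous medium, and put $K=L_\omega-L_\omega^0$. The coefficients of $K$ are supported in $B_1$. The operator
\[
\mathcal{T}=K-KGK=L_\omega^0GK
\]
is symmetric, and $GK=G_0\mathcal{T}$. An incident field $v$ produces the scattered field $-GKv$.

By the hypothesis and Rellich's lemma,
\begin{equation}\label{PtoS}
\curl GK\nabla\psi=0\quad\text{outside }\overline{B_1}
\end{equation}
whenever $\psi=e^{\mathrm{i}k_P\theta\cdot x}$. Expansion in spherical waves shows that every solution of $(\Delta+k_P^2)\psi=0$ near $\overline{B_1}$ is a limit in $C^\infty(\overline{B_1})$ of linear combinations of plane waves. So \eqref{PtoS} holds for all such $\psi$.

Next let $v$ be a divergence-free solution of $L_\omega^0v=0$ near $\overline{B_1}$, so that $v=k_S^{-2}\curl\curl v$. For $\psi$ as above,
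\[
\langle\mathcal{T}v,\nabla\psi\rangle=\langle v,L_\omega^0GK\nabla\psi\rangle=\mu_0k_S^{-2}\big\langle\curl v,(\Delta+k_S^2)\curl GK\nabla\psi\big\rangle=0.
\]
In the last step we integrated by parts, which \eqref{PtoS} permits. Take for $\psi$ the outgoing fundamental solution of $\Delta+k_P^2$ with its pole outside $\overline{B_1}$. Since $\kappa_0(\Delta+k_P^2)\dv G_0F=\dv F$, we obtain
\begin{equation}\label{StoP}
\dv GKv=0\quad\text{outside }\overline{B_1}.
\end{equation}

Given $u\in\Sol(B_r)$, the field $u^i=u+G_0Ku$ solves $L_\omega^0u^i=0$ in $B_r$, and $u=u^i-GKu^i$. Write $u^i=u_P+u_S$ with $u_P=-k_P^{-2}\nabla\dv u^i$. Both terms solve the homogeneous equation, and $\dv u_S=0$. Define
\[
\Pi u=u_P-GKu_P\in\Sol(B_r).
\]
Outside $\overline{B_1}$ we have $\curl\Pi u=0$ by \eqref{PtoS}, and $\dv(u-\Pi u)=0$ by \eqref{StoP}. Together with $L_\omega^0\Pi u=0$, this gives \eqref{outside}. Uniqueness and the remaining assertions follow from \eqref{outside} by unique continuation.
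\end{proof}

\begin{proof}[Proof of Lemma \ref{carleman}]
Choose coordinates in which $E_\tau=\exp(\tau x_1)$. Let $\varphi=\tau x_1+bx_1^2/2$ with $b\ge1$, and take $\tau\ge b$ so large that $\tau/2\le\varphi'\le2\tau$ on $B_4$. Then
\[
e^{\varphi}\Delta e^{-\varphi}=P_++P_-,\qquad P_+=\Delta+(\varphi')^2,\quad P_-=-2\varphi'\partial_1-b.
\]
Here $P_+$ is symmetric, $P_-$ is skew-symmetric, and $[P_+,P_-]=4b\big((\varphi')^2-\partial_1^2\big)$. For $W\in C_c^\infty(B_4)$ this gives, in $L^2$ norms,
\[
\|(P_++P_-)W\|^2\ge\|P_+W\|^2+b\tau^2\|W\|^2.
\]
Also $\|\nabla W\|^2\le4\tau^2\|W\|^2+\|P_+W\|\|W\|$. Hence
\[
b\big(\tau^2\|W\|^2+\|\nabla W\|^2\big)\le C_0\|e^\varphi\Delta e^{-\varphi}W\|^2
\]
with an absolute constant $C_0$.

Fix $b$ large enough to absorb the first order operator $D'Q$. The factor $\exp(bx_1^2/2)$ is then bounded above and below, and we get
\[
\tau\|E_\tau U\|\le C\|E_\tau(\Delta-D'Q)U\|,\qquad U\in C_c^\infty(B_4).
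\]
By \eqref{system}, it follows that
\begin{equation}\label{basic}
\|E_\tau v\|_{L^2}\le C\|E_\tau L_\omega v\|_{H^1},\qquad v\in C_c^\infty(B_4).
\end{equation}
The operator $E_\tau L_\omega E_\tau^{-1}$ has the same elliptic principal part as $L$, and its lower order coefficients are $O(\tau^2)$ with all derivatives. So the interior elliptic estimate gains one derivative at the cost of a factor $\tau^2$. Using it twice in \eqref{basic} proves (i).

For (ii), apply \eqref{basic} with $-e$ in place of $e$:
\[
|\langle f,\phi\rangle|\le C\|E_\tau f\|_{L^2(B_4)}\|E_\tau^{-1}L_\omega\phi\|_{H^1},\qquad\phi\in C_c^\infty(B_4).
\]
Since $L_\omega$ is symmetric, the Hahn--Banach theorem gives a solution of $L_\omega v=f$ in $B_4$ with $\|E_\tau v\|_{H^{-1}}\le C\|E_\tau f\|_{L^2(B_4)}$. Five applications of the interior estimate prove (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{jets}]
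(i) We show that the $l$-jets of $\Sol$ at $y$ are exactly the $l$-jets $u$ with
\begin{equation}\label{formal}
L_\omega u=O(|x-y|^{l-1}).
\end{equation}
Let $F$ be a distribution of order at most $l$, supported at $y$, that annihilates $\Sol$. Then $\langle GF,\phi\rangle=\langle F,G\phi\rangle=0$ for all test fields $\phi$ supported outside $\overline{B_6}$. By unique continuation, $F'=GF$ is supported at $y$.

By ellipticity, $L_\omega$ raises the order of a nonzero distribution supported at a point by exactly two. Thus $F=L_\omega F'$, where $F'$ is zero or has order at most $l-2$. Such an $F$ annihilates every jet satisfying \eqref{formal}, and the assertion follows by duality. The map $F'\mapsto L_\omega F'$ is injective, so the linear conditions \eqref{formal} are independent. They depend smoothly on $y$, which proves (i).

(ii) Write $U_*=(u_*,q_*,z_*)$. As $\dv z_*=0$, there is a homogeneous polynomial field $u_1$ of degree $k+1$ with
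\[
\dv u_1=\frac{q_*-2\nabla\mu(y)\cdot u_*}{\kappa(y)},\qquad \curl u_1=\frac{z_*}{\mu(y)}.
\]
Since $u_*$ has zero divergence and curl, $U[u_*+u_1]=U_*+O(|x-y|^{k+1})$. By \eqref{Lform} and $\nabla q_*=\curl z_*$, the field $u_*+u_1$ satisfies \eqref{formal} with $l=k+1$. Any element of $\Sol$ with this $(k+1)$-jet has the required property.

(iii) The first statement follows from (ii) with $U_*=(\zeta\cdot(x-y))^kU_0$ and $U_0\in V_\zeta$.

For the second, we note that the polynomials $(\zeta\cdot x)^kU_0$ span all homogeneous polynomial solutions of $DU_*=0$ of degree $k$. Indeed, $u_*=\nabla h$ for a homogeneous harmonic polynomial $h$. Moreover, $(q_*,z_*)=(\dv d,\curl d)$ for a homogeneous polynomial field $d$, and $\Delta d=\nabla q_*-\curl z_*=0$. It remains to recall that the powers $(\zeta\cdot x)^{k+1}$, with $\zeta$ null, span the homogeneous harmonic polynomials of degree $k+1$.

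So if $b$ vanishes on every $V_\zeta$, the principal part of $\mathcal{B}$, frozen at any point, annihilates the kernel of $D$ on homogeneous polynomials of degree $k$. It therefore factors through $D$. Using a fixed right inverse of $D$ on its range, we get $b(x,\xi)=b_1(x,\xi)D(\xi)$, where $b_1$ is smooth in $x$ and a homogeneous polynomial of degree $k-1$ in $\xi$. By \eqref{system}, we may take $\mathcal{B}'=\mathcal{B}-b_1(x,\partial)(D-Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{identity}]
Put $b=\mu\alpha$, so that $z=b\times u+\mu w$. We use the identities
\[
\begin{split}
-\curl(b\times u)&=-b\dv u+(\dv b)u-(u\cdot\nabla)b+(b\cdot\nabla)u,\\
(b\cdot\nabla)u&=\nabla(b\cdot u)-\textstyle\sum_ju_j\nabla b_j-b\times\curl u,\\
b\times\curl u&=\mu\alpha(\alpha\cdot u)-\mu(\alpha\cdot\alpha)u+\mu\alpha\times w.
\end{split}
\]
Inserting them into \eqref{Lform} gives
\[
Lu=\nabla\Psi-(2\nabla\mu+\mu\alpha)\dv u-(N+\kappa\beta\otimes\beta)u-\mu\alpha\times w-\curl(\mu w).
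\]
Finally, $-(2\nabla\mu+\mu\alpha)\dv u=\kappa\beta\dv u=\beta\Psi+\kappa\beta(\beta\cdot u)$, and \eqref{key} follows.
\end{proof}

\end{document}
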